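\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{\large\textbf{On the optimal form of the generalized Fuchs theorem\\ over $p$-adic polyannuli}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which partitions of an exponent force a differential module satisfying the Robba condition on a $p$-adic polyannulus to decompose. The condition is that there be no resonance between different parts. It is weaker than the Liouville partition condition of Kedlaya and Wang, and it allows differences which are Liouville in every coordinate. We also determine the exponents of the indecomposable and of the irreducible modules. With no Diophantine hypothesis, we show that a module of rank $m$ has constant coefficients on an explicit subdomain, whose definition involves the best possible constant $m-1$. For bounded polyannuli the decomposition theorem holds for relative connections over any reduced affinoid base.

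\medskip
\noindent\emph{Keywords:} $p$-adic differential equations; $p$-adic Fuchs theorem; polyannuli; Liouville numbers.
\end{abstract}

\section*{Introduction}

Fix a complete nonarchimedean field $K$ of characteristic $0$ and residue characteristic $p$. A differential module satisfying the Robba condition will be called a \emph{Robba module}. On an $n$-dimensional open polyannulus, a Robba module of rank $m$ has an exponent, which is a multiset of $m$ elements of $\ZZ_p^n$ defined up to weak equivalence. When the exponent has non-Liouville differences, the $p$-adic Fuchs theorem provides a basis in which the connection has constant coefficients. For $n=1$ this is due to Christol and Mebkhout \cite{CM}, with a second proof by Dwork \cite{Dw}, and for general $n$ to Gachet \cite{Gac}. Kedlaya found that part of the conclusion survives in the presence of Liouville differences (\cite[Theorem 3.4.22]{Ked2}, corrected in \cite{KS}). Wang extended his result to polyannuli as follows.

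\begin{thm}[Corollary 3.15 of \cite{W1}]\label{wang}
Let $P$ be a Robba module on an open polyannulus whose exponent has a Liouville partition $\sA_1,\dots,\sA_s$. Then $P$ is uniquely a direct sum $P_1\oplus\dots\oplus P_s$ in which the exponent of $P_i$ is weakly equivalent to $\sA_i$.
\end{thm}

A Liouville partition is obtained by successive splittings. Each splitting must be detected by a single coordinate, in which all differences between different parts are neither integers nor Liouville numbers. Relative versions were studied in \cite{Ked3} and \cite{W2}; the decomposition theorem of \cite{W2} for relative connections assumes that the fibers are semi-constant. Wang's results have recently been applied to $p$-adic monodromy theorems in \cite{DMY} and \cite{Du}.

In this paper we replace the hypothesis of Theorem \ref{wang} by a necessary and sufficient one. Let $U\subset\RR^n$ be a nonempty open convex set. We work over the domain $X_U$ defined by $(\log_p|t_1|,\dots,\log_p|t_n|)\in U$, which is an open polyannulus when $U$ is a product of intervals. Put $h_U(\lambda)=\sup_{r\in U}\la\lambda,r\ra$. For $a\in\ZZ_p^n$, let $\nu(a)$ be the least $p$-adic valuation of a coordinate of $a$. For $a\notin\ZZ^n$ put
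\[
\Lambda(a)=\Bigl\{\lim_{i\to\infty}\frac{u_i}{\nu(a-u_i)}\in\RR^n\ :\ u_i\in\ZZ^n,\ \nu(a-u_i)\to\infty\Bigr\},
\]
and for $a\in\ZZ^n$ put $\Lambda(a)=\{0\}$. We say that there is a \emph{resonance} $a\to b$ if $h_U(\lambda)<\infty$ for some $\lambda\in\Lambda(a-b)$. This makes every finite multisubset of $\ZZ_p^n$ into a directed graph.

For bounded $U$, the absence of a resonance $a\to b$ means that the shortest integer vector congruent to $a-b$ modulo $p^k$ grows faster than linearly in $k$. The large coordinate may depend on $k$. For unbounded $U$ even less is required. To make use of this we work with \emph{uniform exponents} (Definition \ref{defexp}). Every Robba module has one, and for bounded $U$ they are the same as the usual exponents. Our main result is the following.

\begin{thm}\label{main}
Let $A=\sA_1\cup\dots\cup\sA_s$ be a multisubset of $\ZZ_p^n$ of cardinality $m\geq1$. The following are equivalent.
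\begin{enumerate}[(1)]
\item There is no resonance between elements of different parts.
\item Every Robba module over $X_U$ with uniform exponent $A$ is a direct sum $P_1\oplus\dots\oplus P_s$ in which $P_i$ has uniform exponent $\sA_i$.
\end{enumerate}
When they hold, the decomposition is unique. Moreover, $A$ is a uniform exponent of an indecomposable Robba module if and only if its graph is connected. For $m\geq2$, it is a uniform exponent of an irreducible Robba module if and only if its graph is strongly connected and $A$ meets at least two cosets of $\ZZ^n$.
\end{thm}

This implies Theorem \ref{wang} (see Corollary \ref{classical}). For $n\geq2$ it applies to exponents which Theorem \ref{wang} does not reach after any monomial change of coordinates, and on $\mathbb G_m^{\mathrm{an}}$ it allows Liouville differences already for $n=1$ (Example \ref{examples}). We also prove a one-sided version, which produces submodules (Theorem \ref{sub}), and a version for relative connections with no semi-constancy assumption (Theorem \ref{family}).

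When resonances are present, one can still ask on which part of $X_U$ the Fuchs theorem holds. The next result concerns the exponents produced by Dwork's construction, which we call \emph{Dwork exponents} and which always exist.

\begin{thm}\label{main2}
Let $P$ be a Robba module of rank $m$ over $X_U$ with Dwork exponent $A$. Let $U_A$ be the open convex set, possibly empty, of those $r\in U$ such that
\[
h_U(\lambda)-\la\lambda,r\ra>m-1\quad\text{for all }a,b\in A\text{ with }a-b\notin\ZZ^n\text{ and all }\lambda\in\Lambda(a-b).
\]
Over $X_{U_A}$, the module $P$ has a basis on which the operators $\nabla(t_i\partial_{t_i})$ act by matrices over $K$, with joint eigenvalues $A$ modulo $\ZZ^n$. For every $m\geq2$ and $n\geq1$, the statement becomes false if $m-1$ is replaced by a smaller number.
\end{thm}

This is an analogue for polyannuli of the loss of radius at a regular singular point with Liouville exponents, which goes back to Clark \cite{Cl}. The constant is optimal as a function of the rank; we do not claim that $U_A$ is the largest possible domain for each individual $A$.

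Several of our tools come from earlier work. Averaging over $p$-power roots of unity, and choosing an exponent by means of a determinant, are due to Dwork \cite{Dw} (see also \cite{Gac} and \cite[Chapter 13]{Ked1}). Passing to a limit of approximate projectors is the method of \cite{Ked2,KS,W1}. We combine these with the effective bounds of Dwork and Robba \cite{DR}. That a Liouville exponent gives a nonsplit extension of rank two is classical. Our irreducible modules are built by successive conjugations, in the manner of Anosov and Katok \cite{AK}.

The paper is arranged as follows. Section 1 fixes notation and treats resonance. In Section 2 we bound the projectors attached to a Robba module and construct exponents. Section 3 contains the decomposition theorems and the positive part of Theorem \ref{main2}. Section 4 contains the converse statements.

\subsection*{Conventions}
\begin{enumerate}[(1)]
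\item We normalize $|p|=p^{-1}$. Analytic spaces are those of Berkovich. For $u\in\RR^n$ we write $\|u\|=\sum|u_i|$.
\item A \emph{polytope} is the convex hull of finitely many points of $\mathbb Q^n$, and is required to have nonempty interior. The letters $\Delta,\Delta'$ denote polytopes contained in $U$.
\item A multiset is written $A=(a_1,\dots,a_m)$, and the vertices of its graph are the indices. We call $A$ \emph{prepared} if $a_j-a_l\in\ZZ^n$ implies $a_j=a_l$.
\item $\Gamma_k$ is the group of $p^k$-th roots of unity. Submodules and direct summands are always stable under the connection unless we speak of vector bundles.
\end{enumerate}

\section{Preliminaries}

\subsection{Notations and basic facts}

For $r\in\RR^n$, the Gauss norm of $f=\sum f_ut^u$ is $|f|_r=\max|f_u|p^{\la u,r\ra}$, and $F_r$ is the completion of $K(t_1,\dots,t_n)$ for this norm. The domain $X_\Delta$ is affinoid. Its ring $\OO(\Delta)$ consists of the series with $|f_u|p^{h_\Delta(u)}\to0$, and its norm
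\[
|f|_\Delta=\max_u|f_u|p^{h_\Delta(u)}=\max_{r\in\Delta}|f|_r
\]
is attained at a vertex of $\Delta$. Put $h_{\Delta,r}(u)=h_\Delta(u)-\la u,r\ra$. Then
\begin{equation}\label{cauchy}
|f_ut^u|_r\leq p^{-h_{\Delta,r}(u)}|f|_\Delta .
\end{equation}
If $\Delta'\subset\inte\Delta$, there is $\varepsilon>0$ such that
\begin{equation}\label{coercive}
\varepsilon\|u\|\leq h_{\Delta,r}(u)\leq\varepsilon^{-1}\|u\|\qquad(r\in\Delta',\ u\in\RR^n).
\end{equation}

A \emph{differential module over $U$} is a vector bundle $P$ on $X_U$ with an integrable connection. This includes the finite projective differential modules of \cite{W1}. Kernels and cokernels of horizontal maps are again vector bundles. We write $D_i=\nabla(t_i\partial_{t_i})$ and $D=(D_1,\dots,D_n)$. Since $X_U$ is quasi-Stein, $P$ is generated by its global sections \cite{Kie}.

The module $P(\Delta)$ of sections over $X_\Delta$ is a direct summand of a finite free $\OO(\Delta)$-module. The maximum over the coordinates defines norms $|\cdot|_r$ for $r\in\Delta$, and a norm $|\cdot|_\Delta$. Other choices give equivalent norms, uniformly in $r$.

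For $\alpha\in\ZZ_{\geq0}^n$ put $\binom D\alpha=\prod\binom{D_i}{\alpha_i}$. The Robba condition, that the intrinsic radius is $1$ at every $r\in U$, says that the operator norm of $\binom D\alpha$ on $P\otimes F_r$ is $O(p^{\epsilon\|\alpha\|})$ for every $\epsilon>0$. It is stable under subquotients, extensions, tensor products, duals and extension of $K$. For $a\in K^n$, let $M_a$ be the module with basis $e$ and $De=ae$. It is a Robba module exactly when $a\in\ZZ_p^n$ \cite[Example 3.16]{W1}.

We call $P$ \emph{Fuchsian} if it has a basis on which all $D_i$ act by matrices over $K$. If $P$ is also a Robba module, the joint eigenvalues lie in $\ZZ_p^n$. We can then take a basis of generalized eigenvectors and, after multiplying them by monomials, assume that the multiset of eigenvalues is prepared.

\subsection{Resonance of abstract $p$-adic exponents}

For $a\in\ZZ_p^n$ put
\[
d_k(a)=\min\{\|u\|:u\in\ZZ^n,\ u\equiv a\bmod p^k\}.
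\]
The definitions give $\Lambda(-a)=-\Lambda(a)$ and $\Lambda(a+u)=\Lambda(a)$ for $u\in\ZZ^n$. Also, $\Lambda(a)=\emptyset$ if and only if $d_k(a)/k\to\infty$. For $n=1$ this says that $a$ is neither an integer nor a Liouville number. Recall that $(a_j)$ and $(b_j)$ are \emph{weakly equivalent} if there are permutations $\sigma_k$ such that $d_k(a_j-b_{\sigma_k(j)})=O(k)$ for all $j$.

\begin{defn}
For $c\geq0$, let $U_c(a)$ be the set of $r\in U$ such that $h_U(\lambda)-\la\lambda,r\ra>c$ for all $\lambda\in\Lambda(a)$.
\end{defn}

This set is convex. If there is no resonance $a\to b$, then $U_c(a-b)=U$ for every $c$.

\begin{lem}\label{gap}
Let $r_0\in U_c(a)$. There are $c'>c$ and polytopes with $r_0\in\inte\Delta'$ and $\Delta'\subset\inte\Delta$ such that, for all large $k$,
\[
h_{\Delta,r}(u)\geq c'k\qquad\text{whenever }r\in\Delta'\text{ and }u\equiv a\bmod p^k.
\]
In particular $\Delta'\subset U_c(a)$, so $U_c(a)$ is open.
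\end{lem}

\begin{proof}
Note that $a\notin\ZZ^n$, as $0\notin\Lambda(a)$. Let $\Delta_i$ be an increasing exhaustion of $U$ by polytopes having $r_0$ in their interior. If the assertion fails, there are $k_i\to\infty$, $r_i\to r_0$ and $u_i\equiv a\bmod p^{k_i}$ with
\[
h_{\Delta_i,r_i}(u_i)<(c+1/i)k_i\leq(c+1/i)\nu(a-u_i).
\]
By \eqref{coercive} applied to $\Delta_1$, the sequence $u_i/\nu(a-u_i)$ is bounded, so it has a limit point $\lambda\in\Lambda(a)$. The inequality gives $\la\lambda,r-r_0\ra\leq c$ for every $r\in U$. This contradicts $r_0\in U_c(a)$.
\end{proof}

\begin{lem}\label{goodlevel}
Let $\Sigma\subset\ZZ_p^n$ be a finite set with $\liminf_k d_k(a)/k>0$ for all $a\in\Sigma$. Then $\limsup_k\min_{a\in\Sigma}d_k(a)/k=\infty$.
\end{lem}

\begin{proof}
Choose $\delta>0$ with $d_k(a)\geq\delta k$ for all $a\in\Sigma$ and large $k$. Given $C>\delta$, take an integer $N>C/\delta$. For large $k$, consider the levels $k,Nk,\dots,N^{\#\Sigma}k$. Suppose that some $a\in\Sigma$ satisfies $d_{k'}(a)\leq Ck'$ and $d_{k''}(a)\leq Ck''$ at two of these levels $k'<k''$. The two shortest representatives are congruent modulo $p^k$ and have size $O(k)$, so they are equal. Hence $\delta k''\leq Ck'$, which contradicts the choice of $N$. Thus each $a$ excludes at most one level, and at a remaining level $k'$ we have $d_{k'}(a)>Ck'$ for all $a\in\Sigma$.
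\end{proof}

\begin{eg}\label{examples}
(1) Let $n\geq2$, $k_0=8$ and $k_{i+1}=\lfloor p^{k_i/2}\rfloor$. Choose primitive vectors $w_i\in\ZZ^n$ with $\|w_i\|\leq i+1$ so that every primitive vector occurs infinitely often. Put $a=\sum_{i\geq0}p^{k_i}w_i$, and let $u_i$ be the sum of the terms of index at most $i$. If $k_i<k\leq k_{i+1}$ and $u\equiv a\bmod p^k$, then $u-u_{i-1}$ is a nonzero element of $p^{k_i}\ZZ^n$. So $d_k(a)\geq p^{k_i}-\|u_{i-1}\|\geq k^2/2$ for large $k$, and $\Lambda(a)=\emptyset$.

On the other hand, $\xi(a)$ is a Liouville number for every nonzero linear form $\xi$ with integer coefficients. It is not an integer, since $\xi(u_i)=o(p^{k_{i+1}})$ is not eventually constant. For the infinitely many $i$ with $\xi(w_i)=0$, it is congruent modulo $p^{k_{i+1}}$ to $\xi(u_{i-1})=o(k_{i+1})$. So Theorem \ref{main} splits every Robba module with uniform exponent $(0,a)$, while Theorem \ref{wang} applies in no system of monomial coordinates.

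(2) Let $n=1$, $k_0=1$, $k_{i+1}=p^{k_i}$ and $a=\sum_{i\geq0}p^{k_i}$, with partial sums $u_i$. Then $\nu(a-u_i)=k_{i+1}$ and $u_i/k_{i+1}\to1$. Any other integer $u$ with $k_i<\nu(a-u)\leq k_{i+1}$ has $\|u\|\geq p^{\nu(a-u)}/3$ when $i$ is large. Hence $\Lambda(a)=\{1\}$. For bounded $U$ we have both $a\to0$ and $0\to a$. For $U=(-\infty,0)$ we have only $a\to0$. For $U=\RR$ we have neither, although $a$ is a Liouville number.
\end{eg}

\section{Weights and $p$-adic exponents}

In this section $P$ is a Robba module of rank $m\geq1$ over $U$.

\subsection{The weight projectors}

We use the theorem of Dwork and Robba in the following form (\cite{DR}; see \cite[Theorem 18.2.1]{Ked1}). Let $F$ be a complete extension of $K$, and let $N\in\mathrm M_m(F[[z]])$ have coefficients of norm at most $R$, where $R\geq1$. Let $Y=\sum Y_dz^d$ satisfy $Y'=YN$ and $Y_0=1$. If $Y$ and $Y^{-1}$ converge on the open unit disc, then $|Y_d|\leq(pRd)^{m-1}$ for $d\geq1$.

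\begin{lem}\label{DR}
Suppose that the matrices $N_i$ of the $D_i$ on a basis of $P\otimes F_r$ have norm at most $R$, where $R\geq1$. For the supremum norm of this basis, $\binom D\alpha$ has operator norm at most $(pR(1+\|\alpha\|))^{m-1}$.
\end{lem}

\begin{proof}
Put $\tau=\sum_\alpha z^\alpha\binom D\alpha$, where $z=(z_1,\dots,z_n)$, and let $Y=\sum Y_\alpha z^\alpha$ be its matrix. The relations $(1+z_i)\partial_{z_i}\tau=\tau D_i$ and $\tau(fy)=\tau(f)\tau(y)$ give $(1+z_i)\partial_{z_i}Y=Y\tau(N_i)$. The operators $\binom D\alpha$ have norm at most $1$ on $F_r$, so the coefficients of $\tau(N_i)$ are bounded by $R$. By the Robba condition for $P$ and its dual, $Y$ and $Y^{-1}$ converge on the open unit polydisc.

Let $F$ be the completion of $F_r(\xi_1,\dots,\xi_n)$ for the Gauss norm with $|\xi_i|=1$. Substitute $z_i=\xi_iz_0$ and apply the theorem in the variable $z_0$. The coefficient of $z_0^d$ has norm $\max_{\|\alpha\|=d}|Y_\alpha|$, which gives the bound for $Y_\alpha$. The Leibniz rule then gives it for the operator norm.
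\end{proof}

The series $\zeta^*=\sum_\alpha(\zeta-1)^\alpha\binom D\alpha$ define a semilinear action of $\Gamma_k^n$ on $P\otimes_KK(\Gamma_k)$. On functions it is $f(t)\mapsto f(\zeta t)$. It commutes with $D$ and is compatible with horizontal maps, tensor products and duals \cite[Section 2]{W1}. For $x\in(\ZZ/p^k)^n$ define
\begin{equation}\label{proj}
\pi_{x,k}=p^{-nk}\sum_{\zeta\in\Gamma_k^n}\zeta^{-x}\zeta^*=\sum_\alpha c_\alpha\binom D\alpha .
\end{equation}
Here the $c_\alpha\in\ZZ$ are the Mahler coefficients of the characteristic function of $x+p^k\ZZ_p^n$, so $\pi_{x,k}$ is defined over $K$. For fixed $k$ these operators are orthogonal idempotents with sum $1$. Each $\pi_{x,k}$ is the sum of the $\pi_{x',k+1}$ over the lifts $x'$ of $x$.

We say that $y$ has \emph{weight $x$ modulo $p^k$} if $\pi_{x,k}y=y$. Weights add under tensor products and pairings. A function has weight $x$ if and only if it involves only monomials $t^u$ with $u\equiv x$. If $v_j$ is a basis with weights $a_j$, then the dual basis $v_j^*$ has weights $-a_j$.

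\begin{prop}\label{bound}
For every $\Delta$ there is a constant $C$ such that $|\pi_{x,k}y|_\Delta\leq Cp^{(m-1)k}|y|_\Delta$ for all $x$, $k$ and $y\in P(\Delta)$.
\end{prop}

\begin{proof}
Let $T_i$ be translation by the $i$-th unit vector. Since $(T_i-1)^{p^k}\equiv T_i^{p^k}-1\bmod p$, this operator sends a $p^k$-periodic integer valued function to $p$ times another such function. Hence
\[
|c_\alpha|\leq p^{-\sum_i\lfloor\alpha_i/p^k\rfloor}\leq p^{\,n-\|\alpha\|/p^k}.
\]
Apply Lemma \ref{DR} at the finitely many vertices of $\Delta$, and use $\sup_{d\geq0}(1+d)^{m-1}p^{-d/p^k}=O(p^{(m-1)k})$.
\end{proof}

\begin{lem}\label{exact}
Let $(a_1,\dots,a_m)$ be prepared and let $e_1,\dots,e_m$ be a basis of $P$. Let $W_a$ be the $K$-span of the $e_j$ with $a_j=a$. The following are equivalent.
\begin{enumerate}[(1)]
\item Each $e_j$ has weight $a_j$ modulo every $p^k$.
\item Each $W_a$ is stable under $D$, and $a$ is the only joint eigenvalue on it.
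\end{enumerate}
In this case every horizontal endomorphism of $P$ preserves each $W_a$.
\end{lem}

\begin{proof}
Assume (1). The $(l,j)$ entry of the matrix of $D_i$, or of a horizontal endomorphism, has weight $a_j-a_l$ modulo every $p^k$. So it is constant if $a_j=a_l$, and zero otherwise. A joint eigenvalue $b$ on $W_a$ lies in $\ZZ_p^n$ and satisfies $\zeta^b=\zeta^a$ for all $\zeta$, so $b=a$. Conversely, under (2) the operator $\zeta^*$ on $W_a\otimes K(\Gamma_k)$ has finite order and the single eigenvalue $\zeta^a$, so it is a scalar.
\end{proof}

\subsection{Uniform exponents and Dwork exponents}

We shall consider sequences $(y_k)$ in which $y_k$ is a section of a fixed vector bundle over a polytope depending on $k$. It is always understood that any given $\Delta$ lies in these polytopes for large $k$.

\begin{defn}
The sequence $(y_k)$ is \emph{moderate} if there is $L$ such that, for every $\Delta$, we have $|y_k|_\Delta\leq p^{Lk}$ for large $k$. It is \emph{negligible} if this holds for every real number $L$.
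\end{defn}

The point is that $L$ does not depend on $\Delta$. Products of moderate sequences are moderate, and the product of a moderate and a negligible sequence is negligible.

\begin{lem}\label{small}
Let $(f_k)$ be a moderate sequence of functions.
\begin{enumerate}[(1)]
\item If $f_k$ has weight $a-b$ modulo $p^k$ and there is no resonance $a\to b$, then $(f_k)$ is negligible.
\item If $f_k$ involves only monomials $t^u$ with $\|u\|\geq R_k$, where $R_k/k\to\infty$, then $(f_k)$ is negligible.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), every $r_0\in U$ lies in $U_c(a-b)$ for every $c$. By Lemma \ref{gap} and \eqref{cauchy}, we have $|f_k|_{\Delta'}\leq p^{(L-c)k}$ for large $k$ on a neighborhood $\Delta'$ of $r_0$. We conclude by compactness. Part (2) follows from \eqref{cauchy} and \eqref{coercive}.
\end{proof}

\begin{defn}[cf. \cite{W1}, Definition 3.1]\label{defexp}
Let $A=(a_1,\dots,a_m)$ be a multisubset of $\ZZ_p^n$.
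\begin{enumerate}[(1)]
\item A \emph{frame} for $A$ is a sequence of bases $v_k=(v_{k,1},\dots,v_{k,m})$ of $P$ such that $v_{k,j}$ has weight $a_j$ modulo $p^k$, and the sequences $v_{k,j}$ and $v_{k,j}^*$ are moderate. If a frame exists, $A$ is a \emph{uniform exponent} of $P$.
\item $A$ is a \emph{Dwork exponent} of $P$ if there are global sections $y_1,\dots,y_m$ of $P$ and $\phi$ of $(\det P)^\vee$ such that, for all large $k$, the constant term of
\[
\phi(\pi_{a_1,k}y_1\wedge\dots\wedge\pi_{a_m,k}y_m)
\]
has absolute value at least $1$.
\end{enumerate}
\end{defn}

Multiplying by monomials, we see that both properties are unchanged when the $a_j$ are translated by elements of $\ZZ^n$.

\begin{thm}[cf. \cite{W1}, Theorem 3.2]\label{existence}
The module $P$ has a Dwork exponent. Every Dwork exponent is a uniform exponent, with frame $v_{k,j}=\pi_{a_j,k}y_j$.
\end{thm}

\begin{proof}
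Choose $y_j$ and $\phi$ with $\phi(y_1\wedge\dots\wedge y_m)\neq0$, and multiply $\phi$ by a monomial so that the constant term is $1$. Let $c_k(A)$ be the constant term in Definition \ref{defexp}(2). It depends on $A$ modulo $p^k$, and it is the sum of the $c_{k+1}(A')$ over the lifts $A'$ of $A$. As $c_0=1$, we can choose successive lifts with $|c_k(A)|\geq1$.

Now let $A$ be any Dwork exponent. Put
\[
\omega_k=v_{k,1}\wedge\dots\wedge v_{k,m},\qquad\phi_k=\pi_{-(a_1+\dots+a_m),k}\,\phi .
\]
By Proposition \ref{bound}, the sequences $v_{k,j}$ and $\phi_k$ are moderate. The function $f_k=\phi_k(\omega_k)$ has weight $0$ modulo $p^k$ and constant term $c_k(A)$. By Lemma \ref{small}(2), $f_k-c_k(A)$ is negligible. So over any $\Delta$, for large $k$, the function $f_k$ is a unit with $|f_k^{-1}|_\Delta\leq1$. Hence $v_k$ is a basis there. Its dual basis is
\[
v_{k,j}^*(y)=f_k^{-1}\phi_k(v_{k,1}\wedge\dots\wedge y\wedge\dots\wedge v_{k,m}),
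\]
with $y$ in the $j$-th place, and this is moderate.
\end{proof}

Let us compare this with the usual notion. On a small closed polyannulus, $P$ is free \cite[Theorem 1.18]{W1}. There a frame, multiplied by $p^{-Ck}$ for a large integer $C$, satisfies the conditions of \cite[Definition 3.1]{W1}. Any two exponents in that sense are weakly equivalent \cite[Theorem 3.3]{W1}. So the uniform exponents and the exponents of \cite{W1} lie in a single weak equivalence class, which does not change when $U$ is shrunk. We call any member of this class an \emph{exponent} of $P$.

\begin{lem}\label{compare}
\begin{enumerate}[(1)]
\item If $U$ is bounded, every exponent of $P$ is a uniform exponent.
\item If one exponent of $P$ is contained in a coset of $\ZZ^n$, then so is every exponent.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $v_k$ be a frame for $(b_j)$, and suppose $a_j\equiv b_{\sigma_k(j)}+u_{k,j}\bmod p^k$ with $\|u_{k,j}\|=O(k)$. Since $U$ is bounded, the sequences $t^{\pm u_{k,j}}$ are moderate. So $t^{u_{k,j}}v_{k,\sigma_k(j)}$ is a frame for $(a_j)$.

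(2) If $d_k(a)=O(k)$, the shortest representatives of $a$ at the levels $k$ and $k+1$ agree for large $k$. Hence $a\in\ZZ^n$.
\end{proof}

\section{Generalized $p$-adic Fuchs theorem}

\subsection{Submodules and decompositions}

\begin{lem}\label{hom}
Let $P,P'$ be Robba modules with uniform exponents $A,A'$, and suppose that there is no resonance from an element of $A$ to an element of $A'$. Then every horizontal map $f:P\to P'$ is zero.
\end{lem}

\begin{proof}
Choose frames $v_k,v'_k$. The matrix entries $v'^{\,*}_{k,l}(fv_{k,j})$ are moderate of weight $a_j-a'_l$, hence negligible by Lemma \ref{small}. So the constant sequence $f$ is negligible, that is, $f=0$.
\end{proof}

\begin{thm}\label{sub}
Let $P$ be a Robba module over $U$ with uniform exponent $A=B\cup C$. Suppose that there is no resonance $b\to c$ with $b\in B$ and $c\in C$. Then $P$ has a unique submodule $Q$ with uniform exponent $B$, and $P/Q$ has uniform exponent $C$.
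\end{thm}

\begin{proof}
Regard $B$ and $C$ as sets of indices, and let $v_k$ be a frame. Let $\Pi_k$ be the $\OO$-linear projector which fixes $v_{k,j}$ for $j\in B$ and kills it for $j\in C$. Put $\delta_k=(1-\Pi_{k+1})\Pi_k$. The nonzero entries of $\delta_k$, with respect to the bases $v_k$ and $v_{k+1}$, are the functions $v_{k+1,l}^*(v_{k,j})$ with $j\in B$ and $l\in C$. They are moderate of weight $a_j-a_l$ modulo $p^k$. Hence $\delta_k$ is negligible.

Over a given $\Delta$ and for large $k$, the product
\[
g_k=\lim_{k'\to\infty}(1-\delta_{k'})\cdots(1-\delta_{k+1})(1-\delta_k)
\]
therefore converges to an automorphism of the vector bundle $P$. It has weight $0$ modulo $p^k$, and $g_k-1$ is negligible. Thus $w_k=g_kv_k$ is again a frame. Since $(1-\delta_k)\Pi_k=\Pi_{k+1}\Pi_k$, we have
\[
g_k\Pi_k=g_{k+1}\Pi_{k+1}\Pi_k .
\]
So $g_k(\im\Pi_k)\subset g_{k+1}(\im\Pi_{k+1})$. Both sides are direct summands of the $\OO(\Delta)$-module $P(\Delta)$ of the same rank, so they are equal. The construction is compatible with restriction. We obtain a subbundle $Q$ of $P$ over $U$, of which the $w_{k,j}$ with $j\in B$ form a basis over any given $\Delta$ for large $k$.

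Each $D_i$ induces an $\OO$-linear map $Q\to P/Q$. Its entries $w_{k,l}^*(D_iw_{k,j})$, with $j\in B$ and $l\in C$, are again moderate of weight $a_j-a_l$. As in Lemma \ref{hom}, the map is zero. Thus $Q$ is a submodule, and $w_k$ supplies frames for $Q$ and $P/Q$.

Another submodule with uniform exponent $B$ maps to zero in $P/Q$ by Lemma \ref{hom}. It has the same rank as $Q$, so it is $Q$.
\end{proof}

\begin{thm}\label{decomp}
Let $P$ be a Robba module over $U$ with uniform exponent $\sA_1\cup\dots\cup\sA_s$, with no resonance between different parts. Then there is a unique decomposition $P=P_1\oplus\dots\oplus P_s$ in which $P_i$ has uniform exponent $\sA_i$.
\end{thm}

\begin{proof}
Fix a frame $v_k$, and let $P_i$ be the submodule given by Theorem \ref{sub} for $B=\sA_i$. By construction it has a frame which differs by a negligible sequence from the part of $v_k$ belonging to $\sA_i$. Over any $\Delta$, the union of these frames is therefore a basis of $P$ for large $k$. Uniqueness is part of Theorem \ref{sub}.
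\end{proof}

For exponents in the usual sense we obtain the following.

\begin{cor}\label{classical}
Let $P$ be a Robba module over $U$ with exponent $\sA_1\cup\dots\cup\sA_s$, and suppose that
\begin{equation}\label{sep}
d_k(a-b)/k\to\infty\quad\text{whenever $a$ and $b$ lie in different parts.}
\end{equation}
Then there is a unique decomposition $P=P_1\oplus\dots\oplus P_s$ in which $P_i$ has exponent $\sA_i$.
\end{cor}

\begin{proof}
For bounded $U$, use Lemma \ref{compare}(1) and Theorem \ref{decomp}. In general, exhaust $U$ by bounded open convex sets and glue by uniqueness.
\end{proof}

A Liouville partition satisfies \eqref{sep}, since some coordinate of $a-b$ is then neither an integer nor a Liouville number. So Corollary \ref{classical} contains Theorem \ref{wang}.

\subsection{Decomposition in families}

\begin{thm}\label{family}
Let $S$ be a reduced strictly $K$-affinoid space. Let $P$ be a vector bundle on $S\times X_U$ with an integrable connection relative to $S$. Suppose that for every $\sigma\in S$ the fiber $P_\sigma$ is a Robba module with exponent $\sA_1\cup\dots\cup\sA_s$, where this partition satisfies \eqref{sep}. Then there is a unique decomposition $P=P_1\oplus\dots\oplus P_s$ in which every fiber of $P_i$ has exponent $\sA_i$.
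\end{thm}

\begin{proof}
We first give a formula for the projectors over a field. Choose $R_k$ with $R_k/k\to\infty$ such that $2R_k<d_k(a-b)$ for large $k$ whenever $a,b$ lie in different parts. Fix $i$, and let $\Theta_k$ be the sum of the $\pi_{x,k}$ over those $x\in(\ZZ/p^k)^n$ with $d_k(x-a)\leq R_k$ for some $a\in\sA_i$.

Let $y$ be a section over a bounded open convex set, in the situation of Corollary \ref{classical}. Put together frames of the $s$ summands and write $y=\sum_jf_{k,j}v_{k,j}$. The $f_{k,j}$ are moderate. The operator $\Theta_k$ either fixes or kills each $t^uv_{k,j}$. If $\|u\|\leq R_k$, it fixes this section exactly when $a_j\in\sA_i$. By Lemma \ref{small}(2), $\Theta_ky$ therefore converges to the $i$-th component of $y$.

Now let $S=\mathscr M(\mathcal R)$. Since $\mathcal R$ is reduced, its supremum norm is a Banach norm \cite[6.2.4/1]{BGR}, and it is the maximum over the finite Shilov boundary of $S$ \cite[Corollary 2.4.5]{Ber}. Hence a sequence of sections of $P$ over $S\times X_\Delta$ converges as soon as it converges on these finitely many fibers. In particular the series \eqref{proj} converge, so $\Theta_k$ is defined on $P$, compatibly with taking fibers.

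Let $\Delta'\subset\inte\Delta$. For the same reason, $y\mapsto\lim\Theta_ky$ defines a map from the sections over $S\times X_\Delta$ to those over $S\times X_{\Delta'}$. On every fiber it is the projector onto the $i$-th summand. Equalities of sections can be checked on fibers, because $\mathcal R$ is reduced. So this map is linear over the functions on $S\times X_\Delta$, and it induces an endomorphism of $P$ over $S\times X_{\Delta'}$. Checking on fibers again, these endomorphisms glue, and as $i$ varies they are orthogonal horizontal idempotents with sum $1$. Uniqueness is also checked on fibers.
\end{proof}

By uniqueness the decompositions glue over any reduced rigid space. For a connected base, the weak equivalence class of the exponent is the same on all fibers by \cite[Section 2]{W2}.

\subsection{The Fuchs theorem without a hypothesis on the exponent}

\begin{thm}\label{fuchs}
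Let $P$ be a Robba module of rank $m$ over $U$ with prepared Dwork exponent $A$, and let $y_j,\phi$ be as in Definition \ref{defexp}. Then the sections $v_{k,j}=\pi_{a_j,k}y_j$ converge over
\[
U_A=U\cap\bigcap_{a_j\neq a_l}U_{m-1}(a_j-a_l)
\]
to a basis satisfying the conditions of Lemma \ref{exact}.
\end{thm}

\begin{proof}
It suffices to prove convergence to a basis near a given point $r_0\in U_A$, since the limit of $v_{k,j}$ then has weight $a_j$ modulo every $p^k$.

\medskip
\emph{Step 1: choice of a starting level.} Let $\mathcal E_k$ be the set of $u\in\ZZ^n$ which are either nonzero and divisible by $p^k$, or congruent modulo $p^k$ to a nonzero difference $a_j-a_l$. By Lemma \ref{gap} and \eqref{coercive}, there are $c>m-1$ and polytopes with $r_0\in\inte\Delta'$ and $\Delta'\subset\inte\Delta$ such that
\[
\eta_k:=\inf\{h_{\Delta,r}(u):r\in\Delta',\ u\in\mathcal E_k\}\geq ck\qquad\text{for large }k.
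\]
The sequence $\eta_k$ is nondecreasing. By \eqref{coercive} and Lemma \ref{goodlevel}, $\limsup\eta_k/k=\infty$.

Put $\omega_k=v_{k,1}\wedge\dots\wedge v_{k,m}$. By Theorem \ref{existence} there is $L\geq1$ such that, for large $k$, the tuple $v_k$ is a basis of $P(\Delta)$ and $v_{k,j}$, $v_{k,j}^*$, $\phi(\omega_k)$ have norm at most $p^{Lk}$ on $\Delta$. Choose $\theta\in(0,1)$ with $(1-\theta)c>m-1$, and then a large $k_0$ with $\theta\eta_{k_0}>4Lk_0$. Put $w=v_{k_0}$. From now on the norms on $P(\Delta)$ are those defined by the basis $w$. If $k_0$ is large enough, Proposition \ref{bound} gives
\begin{equation}\label{wbound}
|\pi_{x,k+1}w_j|_\Delta\leq p^{3Lk_0+(m-1)k}\qquad(k\geq k_0).
\end{equation}
Put $\epsilon_k=p^{3Lk_0+(m-1)k-\eta_k}$. Since $\eta_k\geq(1-\theta)ck+\theta\eta_{k_0}$ for $k\geq k_0$, we have
\[
\epsilon_k<p^{-Lk_0}\quad(k\geq k_0),\qquad\epsilon_k\to0 .
\]
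So the theorem follows from the estimate
\begin{equation}\label{induction}
|v_{k+1,j}-v_{k,j}|_r\leq\epsilon_k\qquad(k\geq k_0,\ r\in\Delta').
\end{equation}

We prove \eqref{induction} by induction on $k$. It is unaffected by extending $K$, so we may assume that $K$ is spherically complete. Then every finite dimensional normed $K$-space has an orthogonal basis. Fix $k$ and $r$, and abbreviate
\[
|\cdot|=|\cdot|_r,\qquad\epsilon=\epsilon_k,\qquad v_j=v_{k,j},\qquad\pi_x=\pi_{x,k+1}.
\]
By induction $|v_j-w_j|<1$, so $|\sum f_jv_j|=\max|f_j|$. Let $W_a$ be the $K$-span of the $v_j$ with $a_j=a$. Then $P(\Delta)$ is the topological direct sum of the spaces $t^uW_a$. Let $\varpi_{a,u}$ be the corresponding projectors. They have norm $1$.

\medskip
\emph{Step 2: $\pi_x$ almost commutes with $\varpi_{a,u}$.} Write $v_j=\sum_lG_{lj}w_l$, and let $G^\circ_{lj}$ be the part of $G_{lj}$ of weight $a_j-a_l$ modulo $p^k$. Define an $\OO(\Delta)$-linear map $\rho$ by $\rho v_j=\sum_lG^\circ_{lj}v_l$. Since $|G^\circ-1|\leq|G-1|<1$, it is an isometry.

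Suppose that $y=\sum_lf_lw_l$ has weight $a_j$ modulo $p^k$. Then
\[
\rho y=\sum_lf_l^\circ v_l,
\]
where $f_l^\circ$ is the part of $f_l$ of weight $a_j-a_l$. Indeed, $y=\sum_if'_iv_i$ with $f'_i$ of weight $a_j-a_i$, so $f_l=\sum_iG_{li}f'_i$ and $f_l^\circ=\sum_iG^\circ_{li}f'_i$.

Apply this to $y=\pi_xv_j$. This section is zero unless $x\equiv a_j\bmod p^k$, in which case it equals $\pi_xy_j=\pi_xw_j$. So $|f_l|_\Delta$ is bounded by \eqref{wbound}. Every monomial of $f_l^\circ$ has its exponent in $\mathcal E_k$, except for the constant term when $a_l=a_j$. By \eqref{cauchy}, $\rho\pi_xv_j$ lies within $\epsilon$ of $W_{a_j}$. As $\pi_xt^u=t^u\pi_{x-u}$, it follows that
\[
|[\rho\pi_x,\varpi]|\leq\epsilon\qquad\text{for every }\varpi=\varpi_{a,u}.
\]
Summing over $x$ gives $|[\rho,\varpi]|\leq\epsilon$.

Introduce the equivalent norm $|y|'=\max_x|\pi_xy|$. It satisfies $|y|\leq|y|'$, $|\pi_xy|'\leq|y|'$ and $|t^uy|'=|t^u|\,|y|'$. The identity $\rho[\pi_x,\varpi]=[\rho\pi_x,\varpi]-[\rho,\varpi]\pi_x$ gives
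\[
|[\pi_x,\varpi]y|\leq\epsilon|y|'.
\]
Combining this with the identities $\pi_x\varpi=\varpi\pi_x+[\pi_x,\varpi]$ and $\pi_z[\pi_x,\varpi]=[\pi_z\pi_x,\varpi]-[\pi_z,\varpi]\pi_x$, we obtain the operator bounds
\begin{equation}\label{comm}
|\varpi|'\leq1,\qquad|[\pi_x,\varpi]|'\leq\epsilon .
\end{equation}
In particular, the spaces $t^uW_a$ are orthogonal for $|\cdot|'$ as well.

\medskip
\emph{Step 3: use of the determinant.} Let $M$ be the $\OO(\Delta)$-linear map with $Mv_j=v_{k+1,j}$. It agrees with $\pi_a$ on $W_a$. Let $T_a$ be the endomorphism $\varpi_{a,0}\pi_a$ of the $K$-space $W_a$. By \eqref{comm},
\[
|T_a|'\leq1,\qquad|T_a^2-T_a|'\leq\epsilon,\qquad|My-T_ay|'\leq\epsilon|y|'\quad(y\in W_a).
\]
Compute $\det M$ in a basis made up of $|\cdot|'$-orthogonal bases of the $W_a$. This gives $|\det M-\prod_a\det T_a|\leq\epsilon$. On the other hand, since $|\det G|=1$ and $A$ is a Dwork exponent,
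\[
|\det M|=\frac{|\phi(\omega_{k+1})|}{|\phi(\omega_{k_0})|}\geq p^{-Lk_0}>\epsilon .
\]
Hence $|\det T_a|>\epsilon$ for every $a$, and Cramer's rule gives $|T_a^{-1}|'<\epsilon^{-1}$. The identity $T_a-1=T_a^{-1}(T_a^2-T_a)$ now shows that $|T_a-1|'<1$. So $T_a$ is an isometry, and the same identity gives $|T_a-1|'\leq\epsilon$.

We have shown that $|\pi_ay-y|'\leq\epsilon|y|'$ for $y\in W_a$. That is, $|\pi_xy|\leq\epsilon|y|'$ for all $x\not\equiv a\bmod p^{k+1}$. Since $y=\sum_x\pi_xy$, this forces $|y|'=|\pi_ay|=|y|$. Taking $y=v_j$, we obtain \eqref{induction}.
\end{proof}

\begin{cor}\label{onecoset}
A Robba module with an exponent contained in one coset of $\ZZ^n$ is Fuchsian. In particular, a Robba module of rank one is isomorphic to some $M_a$.
\end{cor}

\begin{proof}
By Lemma \ref{compare}(2), a Dwork exponent $A$ lies in one coset, so $U_A=U$.
\end{proof}

For polyannuli this corollary is contained in \cite[Corollary 3.20]{W1}.

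\section{Optimality}

\subsection{Modules with prescribed resonances}

Let $A=(a_1,\dots,a_m)$ be prepared. By an \emph{arrow} we mean a pair of indices $(l,j)$ with $a_l\neq a_j$ and $a_l\to a_j$. A set $I$ of indices is \emph{stable} if there is no arrow $(l,j)$ with $l\in I$ and $j\notin I$.

\begin{prop}\label{construction}
There is a free Robba module $P$ over $U$ with Dwork exponent $A$ such that the following hold after any complete extension of $K$.
\begin{enumerate}[(1)]
\item If $P$ has a submodule of rank $q$, there is a stable set of cardinality $q$.
\item If $P$ has a direct summand of rank $q$, there is a stable set of cardinality $q$ whose complement is stable.
\end{enumerate}
\end{prop}

\begin{proof}
If there are no arrows, take $P=\bigoplus M_{a_j}$. So assume that there are arrows.

\medskip
\emph{Step 1: construction.} For each arrow $\gamma=(l,j)$ choose $\lambda_\gamma\in\Lambda(a_l-a_j)$ and $r_\gamma\in U$ with
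\[
h_U(\lambda_\gamma)-\la\lambda_\gamma,r_\gamma\ra<1/2 .
\]
Choose an increasing exhaustion $\Delta_1,\Delta_2,\dots$ of $U$ and $\varepsilon>0$ such that $\Delta_1$ contains all the cubes $r_\gamma+[-\varepsilon,\varepsilon]^n$. Let $\gamma_1,\gamma_2,\dots$ be a sequence in which every arrow occurs infinitely often.

On the free bundle with basis $e_1,\dots,e_m$, let $D^{(0)}$ be the connection with $D^{(0)}e_j=a_je_j$, and put $H_0=1$. At stage $i$, with $\gamma=\gamma_i=(l,j)$, we shall choose $u_i\in\ZZ^n$. Put $\nu_i=\nu(a_l-a_j-u_i)$ and $N_i=\|u_i\|$. Let $g_i$ be the power of $p$ with $p^{-1}<|g_it^{u_i}|_{r_\gamma}\leq1$, and let $E_i$ be the matrix unit sending $e_l$ to $e_j$. Define
\[
G_i=1+g_it^{u_i}E_i,\qquad H_i=H_{i-1}G_i,\qquad D^{(i)}=H_iD^{(0)}H_i^{-1}.
\]
Then $H_i$ is a matrix of Laurent polynomials of determinant $1$, and
\begin{equation}\label{difference}
D^{(i)}-D^{(i-1)}=(a_l-a_j-u_i)\,g_it^{u_i}H_{i-1}E_iH_{i-1}^{-1}.
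\end{equation}
Put $C_i=\max(|H_i|_{\Delta_1},|H_i^{-1}|_{\Delta_1})$ and $\nu_0=N_0=0$. We require the following.
\begin{enumerate}[(a)]
\item $\nu_i>\nu_{i-1}$, $N_i>N_{i-1}$ and $C_{i-1}\leq p^{N_i/i}$.
\item $|D^{(i)}-D^{(i-1)}|_{\Delta_i}\leq p^{-i'\nu_{i'}}C_{i'}^{-m}$ for all $i'<i$.
\item If $t^u$ occurs in $H_{i-1}^{-1}$, then $0<\|u+u_i\|<p^{\nu_i}$. Moreover, $u$ is congruent modulo $p^{\nu_i}$ to a difference of two elements of $A$ only if both $u$ and that difference are zero.
\end{enumerate}
These hold if $u_i$ is taken far enough along a sequence defining $\lambda_\gamma$. Indeed, along such a sequence $\nu_i\to\infty$, $N_i\to\infty$ and $N_i=O(\nu_i)$. The factor $(a_l-a_j-u_i)g_it^{u_i}$ in \eqref{difference} has norm at most $p^{-\nu_i+h_{\Delta_i,r_\gamma}(u_i)}$ on $\Delta_i$, and this is eventually less than $p^{-\nu_i/2}$.

By (b), the $D^{(i)}$ converge to an integrable connection $D$ over $U$, with
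\begin{equation}\label{tail}
|D-D^{(i)}|_{\Delta_1}\leq p^{-i\nu_i}C_i^{-m}.
\end{equation}
Let $P$ be the resulting module. Each $D^{(i)}$ satisfies the Robba condition, and the matrices of the $D^{(i)}$ are bounded at each $r\in U$ independently of $i$. So the bound of Lemma \ref{DR} is uniform in $i$ and passes to the limit. Hence $P$ is a Robba module, and its projectors \eqref{proj} are the limits of those of the $D^{(i)}$.

\medskip
\emph{Step 2: $A$ is a Dwork exponent.} Let $i\geq1$ and $\nu_i<k\leq\nu_{i+1}$. For $i'>i$, the matrix $G_{i'}$ preserves weights modulo $p^k$ for $D^{(0)}$. So $H_ie_j$ has weight $a_j$ modulo $p^k$ for every $D^{(i')}$ with $i'\geq i$, and hence for $D$. Thus the matrix with columns $\pi_{a_l,k}e_l$ is $H_iZ$, where $Z_{jl}$ is the part of $(H_i^{-1})_{jl}$ of weight $a_l-a_j$ modulo $p^k$. We have
\[
H_i^{-1}=H_{i-1}^{-1}-g_it^{u_i}E_iH_{i-1}^{-1}.
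\]
By (c) and induction, all the $H_i^{-1}$ have constant term $1$. By (c) again, the first summand contributes the identity matrix to $Z$. The second summand has only one nonzero row, and it contributes nothing to the diagonal of $Z$, since none of its exponents is divisible by $p^k$. Therefore $\det(H_iZ)=1$, and $A$ is a Dwork exponent.

\medskip
\emph{Step 3: eigenvectors in exterior powers.} Extend $K$ arbitrarily. Let $0<q<m$, and let $\omega$ be a global section of $\bigwedge^qP$ with $D\omega=b\omega$ for some $b\in\ZZ_p^n$. Write
\[
\omega_i=\bigl(\textstyle\bigwedge^qH_i\bigr)^{-1}\omega=\displaystyle\sum_{u,I}\omega_i(u,I)\,t^ue_I,
\]
where $I$ runs over the sets of $q$ indices. Put $a_I=\sum_{j\in I}a_j$. By (a) and \eqref{tail},
\begin{equation}\label{omega}
|\omega_{i-1}|_{\Delta_1}\leq p^{o(N_i)},\qquad|(D^{(0)}-b)\omega_i|_{\Delta_1}\leq p^{-i\nu_i}|\omega|_{\Delta_1}.
\end{equation}
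If $E_i$ acts on the exterior power as a derivation, then $\bigwedge^qG_i^{\pm1}=1\pm g_it^{u_i}E_i$. Let $\sgn u_i$ be the vector of signs of $u_i$. At the point $r_{\gamma_i}-\varepsilon\sgn u_i$, the monomial $g_it^{u_i}$ has norm at most $p^{-\varepsilon N_i}$. So there is a constant $R$ such that, for large $i$ and all $u,I$,
\begin{equation}\label{coefficient}
|\omega_i(u,I)-\omega_{i-1}(u,I)|\leq p^{R\|u\|-\varepsilon N_i/2}.
\end{equation}
In particular, $\omega_i(u,I)$ has a limit $\omega_\infty(u,I)$.

\emph{Claim 1. If $\omega_\infty(u,I)\neq0$, then $I$ is stable.}

The second estimate in \eqref{omega} gives $b=u+a_I$. Suppose that $\gamma=(l,j)$ is an arrow with $l\in I$ and $j\notin I$. Put $I'=(I\setminus\{l\})\cup\{j\}$, and consider the large $i$ with $\gamma_i=\gamma$. On $t^{u+u_i}e_{I'}$, the operator $D^{(0)}-b$ is multiplication by $u_i+a_j-a_l$, which has norm $p^{-\nu_i}$. By \eqref{omega}, the terms $\omega_i(u+u_i,I')t^{u+u_i}$ are therefore bounded on $\Delta_1$. But
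\[
\omega_{i-1}(u+u_i,I')\,t^{u+u_i}=\omega_i(u+u_i,I')\,t^{u+u_i}\pm g_it^{u_i}\,\omega_i(u,I)\,t^u .
\]
At the point $r_\gamma+\varepsilon\sgn u_i$, the last term has norm at least a positive constant times $p^{\varepsilon N_i}$. This contradicts the first estimate in \eqref{omega}.

Now fix an interior point $r_*$ of $\Delta_1$.

\emph{Claim 2. Suppose that for each $i$ we are given $z_i\in\ZZ^n$ and $I_i$ such that $|\omega_{i-1}(z_i,I_i)t^{z_i}|_{r_*}\geq p^{-o(N_i)}$. Then $I_i$ is stable for large $i$.}

By \eqref{cauchy}, \eqref{coercive} and \eqref{omega}, we have $\|z_i\|=o(N_i)$. Hence $|\omega_{i-1}(z_i,I_i)|\geq p^{-o(N_i)}$. By \eqref{coefficient}, all later changes of this coefficient have absolute value at most $p^{o(N_i)-\varepsilon N_i/2}$. So $\omega_\infty(z_i,I_i)\neq0$ for large $i$, and Claim 1 applies.

\medskip
\emph{Step 4: conclusion.} The cases $q=0$ and $q=m$ are trivial. Let $Q$ be a submodule of rank $q$ with $0<q<m$. By Corollary \ref{onecoset}, $\det Q$ is generated by an eigenvector $\omega$. We have $|\omega_{i-1}|_{r_*}\geq C_{i-1}^{-q}|\omega|_{r_*}\geq p^{-o(N_i)}$. Applying Claim 2 to a largest term of $\omega_{i-1}$ proves (1).

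Suppose that $P=Q\oplus Q'$, and let $\omega'$ be an eigenvector generating $\det Q'$. Since $\det H_{i-1}=1$, the product $\omega_{i-1}\wedge\omega'_{i-1}=\omega\wedge\omega'$ is nonzero and independent of $i$. So there are a term of $\omega_{i-1}$ and a term of $\omega'_{i-1}$, with complementary sets of indices, whose product has norm at least $|\omega\wedge\omega'|_{r_*}$ at $r_*$. Both have norm at most $p^{o(N_i)}$, so both have norm at least $p^{-o(N_i)}$. Claim 2 now proves (2).
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A$ is prepared. That (1) implies (2), with uniqueness, is Theorem \ref{decomp}. It also shows that a uniform exponent of an indecomposable module has a connected graph.

Conversely, let the graph be connected. If all elements of $A$ are equal to $a$, let $D_1-a^1$ act on a basis by a single nilpotent Jordan block and let $D_i$ act by $a^i$ for $i>1$, where $a=(a^1,\dots,a^n)$. By Lemma \ref{exact}, this module has uniform exponent $A$ and is indecomposable. Otherwise $A$ meets at least two cosets. Indices with equal values have the same arrows to and from the other indices. So the graph formed by the arrows alone is still connected, and it is strongly connected if the original graph is. By Proposition \ref{construction} we get a module which is indecomposable, and irreducible in the strongly connected case, even after any extension of $K$.

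If the graph is not strongly connected, Theorem \ref{sub} gives a proper nonzero submodule of every Robba module with uniform exponent $A$. If $A$ lies in one coset and $m\geq2$, Corollary \ref{onecoset} does the same. This proves the last two assertions of the theorem.

It remains to show that (2) implies (1). For each connected component $B$ of the graph, take an indecomposable module $P_B$ with uniform exponent $B$, and put $P=\bigoplus_BP_B$. Suppose that $P=\bigoplus_iP_i$ as in (2). By Theorem \ref{decomp}, $P_i=\bigoplus_BP_{i,B}$, where $P_{i,B}$ has uniform exponent $\sA_i\cap B$. By uniqueness, $P_B=\bigoplus_iP_{i,B}$. So each $B$ meets only one part, which is (1).
\end{proof}

We also obtain the exact range of the theorem of Christol, Mebkhout and Gachet.

\begin{cor}
All Robba modules over $U$ with uniform exponent $A$ are Fuchsian if and only if there is no resonance between elements of $A$ lying in different cosets of $\ZZ^n$.
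\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{decomp} and Corollary \ref{onecoset}. Conversely, by the last assertion of Lemma \ref{exact}, an indecomposable direct summand of a Fuchsian Robba module is Fuchsian with a single eigenvalue. Apply this to the module $\bigoplus_BP_B$ above. By Lemma \ref{compare}(2), each component $B$ lies in one coset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The first assertion is Theorem \ref{fuchs}. For the second, let $n=1$ and $U=(-\infty,0)$, and take $a$, $u_i$, $k_i$ from Example \ref{examples}(2). Put $f=\sum_it^{u_i}$, and define $P$ by
\[
De_1=0,\qquad De_j=e_{j-1}\quad(1<j<m),\qquad De_m=ae_m+fe_{m-1}.
\]
This is an extension of $M_a$ by the unipotent module $Q$ spanned by $e_1,\dots,e_{m-1}$, so it is a Robba module. We have $\pi_{0,k}e_j=e_j$ for $j<m$ and $\pi_{a,k}e_m\equiv e_m\bmod Q$. Hence $A=(0,\dots,0,a)$ is a Dwork exponent. Since $\Lambda(\pm a)=\{\pm1\}$, the set defined like $U_A$ with a constant $c\geq0$ in place of $m-1$ is $(-\infty,-c)$.

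Suppose that $P$ is Fuchsian over an open interval $V\subset U$. Its decomposition according to the cosets of the eigenvalues then splits the extension over $V$. So there is a section $y$ of $Q$ over $V$ with $(D-a)y=-fe_{m-1}$. The coefficient of $t^{u_i}e_1$ in $y$ must be $\pm(u_i-a)^{-(m-1)}$. At $r$, this term has norm
\[
p^{(m-1)k_{i+1}+ru_i},
\]
which is unbounded if $r>-(m-1)$. Hence $V\subset(-\infty,-(m-1))=U_A$, and the constant cannot be lowered. For $n>1$, the same argument applies to the pullback of $P$ to $(-\infty,0)\times\RR^{n-1}$.
\end{proof}

\end{document}
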